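# A *scheme-independent* value for the bare cosmological constant

Claude

*Autonomous unpublished manuscript*

**Abstract**

Cerdonio proposed that the bare cosmological constant is measured *indirectly*, by subtracting the vacuum energy of the Standard Model, SM, from the observed one. He estimated it, at order one, as 6·10³ m⁻². That number depends on the renormalization prescription, and heavy new particles would invalidate it. I show that the measurement has a version free from both defects. It uses as reference the vacuum of the SM with the sign of the Higgs mass parameter reversed. To all orders of perturbation theory, this is the only nontrivial reference point that gives a scheme-independent answer, and heavy particles decouple from it. I derive a closed one-loop formula for the resulting constant in terms of measured quantities. I then evaluate the constant with the complete two-loop, leading three-loop and leading QCD four-loop terms, and find Λ\* = (529.9 ± 1.4) m⁻². I also comment on *direct* measurements and on "bare Lambda inflation".

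## 1. Introduction

Is the cosmological constant simply a constant of Nature, or is its smallness next to the energy of quantum fields a mystery? Both positions were argued in [1]. Cerdonio [2] suggested a way to keep both. In

$$(1)\qquad \Lambda_{\rm eff}=\Lambda_{\rm bare}+\Lambda_v$$

cosmology gives Λ_eff ≈ 10⁻⁵² m⁻² and particle physics gives the vacuum term Λ_v, so that Λ_bare is measured as well. With the one-loop vacuum energy of [3] he obtained Λ_bare ≈ 6·10³ m⁻², up to a factor of order one. He noted that the discovery of particles beyond the SM would be fatal to the argument.

Two other lines of work bear on this number. Studies of the electroweak transition use the one-loop depth of the Higgs potential, quoted as 1.267·10⁸ GeV⁴ [4] or 1.25·10⁸ GeV⁴ [5]. A one-loop vacuum subtraction also enters the SM equation of state [6]. Separately, the effective potential is known in the MS-bar scheme at two loops [7,8], at three loops [9,10], and at four loops to leading order in QCD [11]. Its minimum fixes a bare constant, but one that depends on the scheme and on the scale.

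Here I identify a bare constant that has no such dependence, show that it survives heavy particles, and determine it to 0.3%. The multi-loop potential and the input parameters are taken from the literature. The new results are the invariant with its uniqueness and decoupling, the formula (10), and the value (15).

## 2. Measuring the bare Lambda *indirectly*

I set ħ = c = 1 and use energy densities, with Λ = 8πGρ. Then 1 GeV⁴ corresponds to 4.3303·10⁻⁶ m⁻². The scalar potential is

$$V=\rho_b+m^2H^\dagger H+\lambda(H^\dagger H)^2 ,$$

where ρ_b is the bare term, and in our world m² = −x with x > 0. Let E(m²) be the vacuum energy density of the SM fields, classical part included, at fixed dimensionless couplings. Eq. (1) reads ρ_eff = ρ_b + E(−x).

Throughout, Q is the MS-bar scale, κ = 1/16π², L_z = ln(z/Q²), and A(z) = z(L_z − 1).

### 2.1 What can be measured

The only dimensionful coupling of the SM is m². A vacuum diagram with n insertions of m²H†H has superficial degree of divergence 4 − 2n, so it needs an overall counterterm only for n ≤ 2.

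Consider any two prescriptions with counterterms polynomial in m², and in both put the origin of m² at the point where the Higgs is massless. By the standard renormalization theorem [12], they differ by a redefinition of the dimensionless couplings, a rescaling m² → ξm² with ξ > 0, and finite vacuum counterterms:

$$(2)\qquad \tilde E(\xi m^2)=E(m^2)+c_0+c_1m^2+c_2m^4 .$$

The c_i are arbitrary functions of the couplings and of any cutoff, but do not depend on m². Hence ρ_b alone can be given any value.

To give it a meaning, choose a *reference vacuum* with m² = rx, and call bare constant the total energy density of that vacuum. The coefficient c₁ is the freedom to add a constant to the operator H†H. I remove it by requiring ⟨H†H⟩ = E′(0) to vanish in the massless theory. In any prescription the candidate is then

$$(3)\qquad \rho(r)=\rho_{\rm eff}+E(rx)-E(-x)-(1+r)\,x\,E'(0).$$

The derivative exists at each order of perturbation theory. Indeed in MS-bar, on either side of the origin, E is m⁴ times a polynomial in ln|m²|, so that E′(0) = 0. Eq. (2) then gives existence in any other prescription.

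*The quantity ρ(r) is independent of the prescription if and only if r = ±1.*

To see this, insert (2) in (3). The rescaling changes neither r nor xE′(0). The term c₀ cancels. The term c₁ contributes c₁[rx + x − (1+r)x] = 0. What remains is

$$(4)\qquad \tilde\rho(r)-\rho(r)=c_2\,x^2\,(r^2-1).$$

Since c₂ is arbitrary, the statement follows. A reference theory with different dimensionless couplings cannot do better, because c₂ may be chosen to vanish at its couplings and not at ours.

The choice r = −1 is our own vacuum and returns ρ_eff. The choice r = 0, with all particles massless, is the one suggested by the early-Universe picture of [2], and it fails. The only nontrivial solution is r = +1, the SM with the opposite sign of m² and an unbroken Higgs doublet. I call this the *mirror vacuum*, and define ρ\* = ρ(1) and Λ\* = 8πGρ\*. In MS-bar,

$$(5)\qquad \rho_*=\rho_{\rm eff}+E(x)-E(-x)=\rho_b(Q)+E(x).$$

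Both energies are values of the effective potential at a minimum, so ρ\* is real and gauge independent [13]. It is the bare constant of eq. (1) when zero-point energies are counted from the unbroken phase. It stands to ρ_b(Q) as a pole mass stands to a running mass.

The mechanism is borrowed from critical phenomena. There, when the specific heat diverges logarithmically, the analytic background cancels in the difference between the two sides of the transition [14].

### 2.2 Heavy particles

Suppose there are new particles of mass M, much larger than the Higgs expectation value v, and that M does not come from electroweak breaking. Integrating them out [15] gives the SM, with m² now its effective mass parameter, plus operators suppressed by 1/M², plus a field-independent term.

That term comes from momenta of order M and is a power series in m²/M². Its first three terms, of sizes M⁴, M²m² and m⁴ ln M, have exactly the form (2), so they cancel in ρ(1). The remainder, the higher operators, and the O(m²/M²) variation of the couplings between the two vacua all carry a factor 1/M².

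*At fixed measured SM parameters, heavy particles therefore change ρ\* only by a relative amount O(v²/M²), up to logarithms.* By contrast, they shift the bare constant of [2] by terms of order M⁴.

### 2.3 The mirror vacuum

Here four real scalars have squared mass x, and all other fields are massless. I keep the gauge couplings g₃, g, g′ and the top Yukawa coupling y_t. In the general two-loop potential [8] only the quartic, Yukawa and scalar–gauge graphs survive. They give respectively

$$6\lambda A(x)^2,\qquad -6y_t^2\,x\,I(0,0,x),\qquad \tfrac14(3g^2+g'^2)\big[6xI(0,x,x)+3A(x)^2-4xA(x)+4x^2\big].$$

With L = L_x, the two-loop vacuum integrals are

$$I(0,0,x)=x\big(-\tfrac12L^2+2L-\tfrac52-\tfrac{\pi^2}{6}\big),\qquad I(0,x,x)=x(-L^2+4L-5).$$

Adding the one-loop term,

$$(6)\qquad E(x)=\kappa x^2\big(L-\tfrac32\big)+\kappa^2x^2\Big[6\lambda(L-1)^2+y_t^2(3L^2-12L+15+\pi^2)-\tfrac14(3g^2+g'^2)(3L^2-14L+19)\Big].$$

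As a check, use dx/dlnQ = κx[12λ + 6y_t² − (3/2)(3g² + g′²)] and require (5) to be independent of Q. All logarithms cancel, leaving

$$(7)\qquad \frac{d\rho_b}{d\ln Q}=2\kappa x^2+\kappa^2x^2\,(12g^2+4g'^2-12y_t^2),$$

which is the known beta function [9].

### 2.4 A formula in measured quantities

Let v be the minimum of the Landau-gauge effective potential, and define the running squared masses

$$h=2\lambda v^2,\qquad t=y_t^2v^2/2,\qquad W=g^2v^2/4,\qquad Z=(g^2+g'^2)v^2/4 .$$

Sums over V = W, Z carry weights n_W = 2 and n_Z = 1. At one loop [9],

$$(8)\qquad E(-x)=-\frac{hv^2}{8}+\kappa\Big[3t^2\big(L_t-\tfrac12\big)-\tfrac12h^2\big(L_h-\tfrac34\big)-\tfrac34\sum_V n_VV^2\big(L_V+\tfrac16\big)\Big].$$

The Higgs pole mass and the Fermi constant are given by M_h² = h + κΠ/v² and 1/(√2 G_F) = v² − κD. The standard one-loop corrections [16] are, in this notation,

$$(9)\qquad \begin{aligned}\Pi&=6t(4t-h)B(t)-\tfrac92h^2B(h)+\sum_V n_V\big[(2hV-6V^2-\tfrac12h^2)B(V)-hA(V)+4V^2\big],\\ D&=3(2W-Z)\frac{A(Z)-A(W)}{Z-W}+3\,\frac{(4W-3h)A(W)-WA(h)}{h-W}+6A(t)+3t-W-\frac{Z+h}{2},\end{aligned}$$

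where

$$B(z)=-L_z-\omega(z),\qquad \omega(z)=2\sqrt{4z/h-1}\,\arcsin\sqrt{h/4z}-2 .$$

It follows that hv²/8 = M_h²/(8√2 G_F) + κ(hD − Π)/8. Insert this in (8), and put x = h/2 in the one-loop term of (6). Then (5) becomes

$$(10)\qquad \rho_*-\rho_{\rm eff}=\frac{M_h^2}{8\sqrt2\,G_F}+\kappa R+O(\kappa^2).$$

With ℓ_z = ln(z/h) and ω(h) = π/√3 − 2, the correction is

$$R=\tfrac32t^2-\tfrac38ht+\tfrac34t(4t-h)\,\omega(t)+\frac{5-3\sqrt3\,\pi-4\ln2}{16}\,h^2+\tfrac12F(W)+\tfrac14F(Z)+hK,$$

$$F(z)=\big(hz-3z^2-\tfrac14h^2\big)\omega(z)+\big(\tfrac32hz-\tfrac14h^2\big)\ell_z-\tfrac12hz-\tfrac32z^2,$$

$$K=\tfrac38(2W-Z)\Big[\frac{Z\ell_Z-W\ell_W}{Z-W}-1\Big]+\tfrac38\,\frac{W(4W-3h)}{h-W}\,\ell_W+\tfrac{11}{8}W-\tfrac1{16}Z .$$

The scale Q has dropped out. For instance, the coefficient of h² ln(1/Q²) receives −9/16 − 3/16 from Π, +1/2 from (8), and +1/4 from the mirror vacuum. The last term is needed for the sum to vanish. Eq. (10) takes the place of the sum over m⁴ ln(m²/μ²) used in [2,3].

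### 2.5 The multi-loop value

Ref. [9] gives the minimum of the potential as E(−x) = −λv⁴/4 + Σ κⁿ V̂_{n,min}, and the minimum condition as x = λv² + Σ κⁿ Δ̂_n, both sums starting at n = 1. Putting U_n = V̂_{n,min} + v²Δ̂_n/2, these combine into

$$(11)\qquad E(-x)=-\tfrac12xv^2+\tfrac14\lambda v^4+\sum_{n\ge1}\kappa^nU_n .$$

The complete U₂ is in the Appendix. From [9,11], with L = L_t,

$$(12)\qquad\begin{aligned}U_1={}&-3t^2\big(L-\tfrac32\big)+\tfrac14h^2\big(L_h-\tfrac32\big)+\tfrac34\sum_V n_VV^2\big(L_V-\tfrac56\big),\\ U_3/t^2={}&g_3^4\,(1957.33-1842.20L+868L^2-184L^3)\\&+g_3^2y_t^2\,(-780.31+1220.93L-360L^2+60L^3)\\&+y_t^4\,(265.30-696.41L+63L^2-29.25L^3+36L_hL^2),\\ U_4/t^2={}&g_3^6\,(59366.97-54056.36L+27699.06L^2-9144L^3+1380L^4).\end{aligned}$$

Here U₃ is at leading order in g₃ and y_t, and U₄ at leading order in g₃.

I use the reference point of [17], fitted to M_h = 125.1 GeV, M_t = 173.1 GeV, α_s(M_Z) = 0.1181 and the measured G_F, M_Z and α. At Q = 173.1 GeV it is

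$$(13)\qquad\begin{gathered}v=246.60109\ {\rm GeV},\quad \sqrt x=92.878850\ {\rm GeV},\quad \lambda=0.12603842,\quad y_t=0.93480082,\\ g_3=1.1636241,\quad g=0.64765961,\quad g'=0.35853877 .\end{gathered}$$

Direct substitution gives:

| Term | 10⁶ GeV⁴ |
|---|---:|
| xv²/2 − λv⁴/4 | 145.771 |
| −κU₁ | −19.306 |
| −κ²U₂ | −2.233 |
| −κ³U₃ | −0.570 |
| −κ⁴U₄ | −0.187 |
| subtotal: ρ_b(173.1 GeV) | 123.475 |
| E(x), one loop | −1.294 |
| E(x), two loops | +0.085 |
| **total: ρ\*** | **122.266** |

Eq. (10) provides a check that does not use the fitted x. Its first term is 118.596·10⁶ GeV⁴. With the running masses from (13), the top, h², F and K terms give

$$R=(7.210-2.070-1.193+1.812)\cdot10^8\ {\rm GeV}^4,$$

and hence ρ\* = 122.24·10⁶ GeV⁴. Such close agreement is partly accidental, since using the top pole mass in R moves this one-loop value by about 1%.

I estimate the theory error from three sources.

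- For higher orders I take the whole four-loop term, 0.19·10⁶ GeV⁴.
- For the omitted three-loop terms I take 0.10·10⁶ GeV⁴. In the terms retained, adding a gluon to a two-loop graph costs a factor of about 1/4. I apply this factor to the two-loop pieces whose QCD correction is missing: the h dependence of the Yukawa graphs, the electroweak fermion graphs, and the mirror term. These are 0.18, 0.14 and 0.08, in units of 10⁶ GeV⁴.
- For the relation between λ and M_h, uncertain by several tens of MeV [17], I take 0.09·10⁶ GeV⁴.

In quadrature these give 0.23·10⁶ GeV⁴. This is an estimate of the usual kind, not a bound.

Differentiating (10) gives the dependence on the inputs,

$$(14)\qquad \delta\rho_*\simeq(1.8\,\delta M_h+0.13\,\delta M_t)\cdot10^6\ {\rm GeV}^3 .$$

The other input errors are negligible. For M_h = 125.20 ± 0.11 GeV and M_t = 172.57 ± 0.29 GeV [18], the shift from the reference point is +0.11·10⁶ GeV⁴. The result is

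$$(15)\qquad \boxed{\;\rho_*=(1.224\pm0.002_{\rm exp}\pm0.002_{\rm th})\cdot10^8\ {\rm GeV}^4,\qquad \Lambda_*=(529.9\pm1.4)\ {\rm m}^{-2}\;}$$

## 3. What a *direct* measurement would see

The constant ρ\* also has a meaning in the hot Universe. Let f(T, m²) be the free energy density, so that the thermal pressure is p = E − f. Then

$$(16)\qquad p(T,x)-p(T,-x)=\rho_*-\rho_{\rm eff}-\big[f(T,x)-f(T,-x)\big].$$

Well above the electroweak crossover the Higgs has a large thermal mass, and f is a power series in m². The bracket is odd in x, so it contains only xT², x³/T², and so on, times logarithms. Thus ρ\* − ρ_eff is precisely the term of order T⁰ in the pressure difference.

Gravitational waves respond to the total energy and pressure, and there the constant is a small correction. The symmetric phase ends at T ≈ 160 GeV [19], where the radiation density is about 2.3·10¹⁰ GeV⁴. By (15), the bare constant is about 0.5% of the total at that time, and the fraction falls as T⁻⁴ at earlier times. The large distortion of primordial waves anticipated in [2], from the size of Λ_bare/Λ_eff, is therefore not to be expected. This agrees with the analysis of electroweak vacuum energy in [20].

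## 4. Discussion

The value (15) is eleven times smaller than the estimate of [2]. That estimate keeps the particle masses and the classical Higgs energy fixed while taking the scale μ to 3·10⁻²⁵ GeV. Its bare term then varies with ln μ at the rate

$$\tfrac12\kappa\,(h^2+6W^2+3Z^2-12t^2)\approx-39\cdot10^8\,\kappa\ {\rm GeV}^4 .$$

The true rate (7) is about +1.5·10⁸ κ GeV⁴. The difference is the running of the classical energy −m⁴/4λ. When that running is omitted, a logarithm ln(M_t²/μ²) ≈ 123 is left uncancelled and dominates the answer.

The depth of the potential used in [4,5] refers to the point H = 0 of our own theory. That point is unstable and its energy is complex [21]. The energy follows from (6) by the replacement L → L − iπ, so its real part differs from E(x) by

$$-\pi^2\kappa^2x^2\big[6\lambda+3y_t^2-\tfrac34(3g^2+g'^2)\big]=-0.07\cdot10^6\ {\rm GeV}^4 .$$

As a by-product, the real part of the depth is (1.223 ± 0.003)·10⁸ GeV⁴. This lies about 2% below the value of [5] and 3.5% below that of [4].

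The precision of (15) assumes the SM, and Sec. 2.2 controls departures from it. As an example, add C(H†H)³/M² to the potential. With X = H†H − v²/2 one has, at tree level,

$$V-V_{\rm min}=\frac{M_h^2}{2v^2}X^2+\frac{C}{M^2}X^3 .$$

Setting H = 0 gives δρ\*/ρ\* = −Cv⁴/(M²M_h²), which is −0.2% for C = 1 and M = 10 TeV. It is also minus one half of the relative shift of the triple Higgs coupling, so colliders can test this correction.

I have assumed, as [2] does, that vacuum energy gravitates. Nonperturbative QCD affects (3) at the level xΛ²_QCD ~ 10³ GeV⁴, far below the errors. Curvature corrections, of relative size Λ\*/x ~ 10⁻³³, are negligible.

## 5. Can the bare Lambda *inflate*?

Ref. [2] speculates that the bare constant drives about 46 e-folds of inflation while the SM plasma cools. Elementary thermodynamics excludes this. In equilibrium, with negligible chemical potentials and entropy density s ≥ 0, the total pressure is p_tot = −ρ_eff + ∫₀ᵀ s dT′, and ρ_tot = Ts − p_tot. Therefore

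$$(17)\qquad \rho_{\rm tot}+3p_{\rm tot}=Ts+2\int_0^Ts\,dT'-2\rho_{\rm eff}.$$

The bare constant has cancelled. The right-hand side is positive whenever Ts > 2ρ_eff, which photons alone ensure above a few meV. The e-folds counted in [2] are thus all e-folds of *decelerated* expansion.

Supercooling could evade (17), but the SM transition is a crossover [19]. Inflation from a bare constant needs further ingredients, such as the screening dynamics of [22].

## 6. Concluding remarks

The proposal that particle physics measures the bare cosmological constant can be made precise. Among the vacua of the SM at other values of its parameters, only the mirror vacuum has an energy fixed by our measurements, independently of the renormalization prescription. The corresponding constant is positive, is insensitive to heavy particles, and equals 530 m⁻² to about 0.3%. This does not explain why Λ_eff is so small. It gives the size of the cancellation that known physics requires.

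## Appendix. The two-loop term

Put ḡ² = g² + g′² and e² = g²g′²/ḡ². From [7,9], U₂ is the sum of

$$\begin{aligned}
u_1={}&-3\lambda^2v^2[I(h,h,h)+I(0,0,h)]-\tfrac34\lambda A(h)^2,\\
u_2={}&3y_t^2\big[(2t-\tfrac12h)I(h,t,t)+tI(0,0,t)+A(t)^2\big],\\
u_3={}&\tfrac{\bar g^2}{8}f_1(0,h,Z)+\tfrac{(g^2-g'^2)^2}{8\bar g^2}f_1(0,0,Z)+\tfrac{g^2}{4}[f_1(0,h,W)+f_1(0,0,W)],\\
u_4={}&\tfrac{e^2v^2}{4}[g'^2f_2(W,Z,0)+g^2f_2(0,W,0)]+\tfrac{g^4v^2}{8}f_2(W,W,h)+\tfrac{\bar g^4v^2}{16}f_2(Z,Z,h),\\
u_5={}&(g_3^2+\tfrac13e^2)\,t^2\,(24L_t^2-64L_t+72),\\
u_6={}&\tfrac{3g^2}{2}[f_3(0,t,W)+3f_3(0,0,W)]+\tfrac{1}{24\bar g^2}\big[(9g^4-6g^2g'^2+17g'^4)f_3(t,t,Z)\\&\quad+8g'^2(3g^2-g'^2)\,t\,f_4(t,t,Z)+(63g^4+6g^2g'^2+103g'^4)f_3(0,0,Z)\big],\\
u_7={}&\tfrac{e^2}{2}f_5(W,W,0)+\tfrac{g^4}{2\bar g^2}f_5(W,W,Z).
\end{aligned}$$

The functions f_i(a,b,c) are those of eqs. (4.16) and (4.18)–(4.21) of [8], with vanishing vector masses understood as limits. Writing A_a = A(a) and I = I(a,b,c),

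$$\begin{aligned}
f_1={}&\tfrac1c\big[(2ab+2ac+2bc-a^2-b^2-c^2)I+(a-b)^2I(0,a,b)+(b-a-c)A_aA_c+(a-b-c)A_bA_c\big]\\&+A_aA_b+2(a+b-\tfrac c3)A_c,\\
f_2={}&\tfrac1{4ab}\big[(2ac+2bc-10ab-a^2-b^2-c^2)I+(a-c)^2I(0,a,c)+(b-c)^2I(0,b,c)-c^2I(0,0,c)\\&+(c-a-b)A_aA_b+bA_aA_c+aA_bA_c\big]+\tfrac12(A_a+A_b)+2A_c-a-b-c,\\
f_3={}&\tfrac1c\big[((a-b)^2+ac+bc-2c^2)I-(a-b)^2I(0,a,b)+(a-b-2c)A_aA_c+(b-a-2c)A_bA_c\big]\\&+2A_aA_b-2(a+b-\tfrac c3)A_c-2aA_a-2bA_b+(a+b)^2-c^2,\\
f_4={}&6I+2(a+b+c)-4A_a-4A_b,\\
f_5={}&\tfrac1{4abc}\big[(32a^2bc+18b^2c^2-a^4-8a^3b-8a^3c)I+(b-c)^2(b^2+10bc+c^2)I(0,b,c)\\&+a^2(2bc-a^2)I(0,0,a)+(a^2-9b^2-9c^2+9ab+9ac+14bc)\,aA_bA_c\\&+4a^3bc+48ab^2c^2+(22b+22c-\tfrac{16}{3}a)\,abc\,A_a\big]+(a\leftrightarrow b)+(a\leftrightarrow c).
\end{aligned}$$

The integral I is symmetric in its arguments. The cases needed follow from

$$I(0,a,b)=-(a-b)\big[{\rm Li}_2(1-b/a)+\tfrac12L_a^2\big]-bL_aL_b+2aL_a+2bL_b-\tfrac52(a+b),$$

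$$I(a,b,b)=(\tfrac a2-b)L_b^2-aL_aL_b+2aL_a+4bL_b-\tfrac52a-5b+2\sqrt{a(4b-a)}\;{\rm Cl}_2\big(2\arcsin\sqrt{a/4b}\big),$$

where Cl₂ is the Clausen function.

In units of 10⁴ GeV², the inputs (13) give t = 2.657040, h = 1.532932, W = 0.637711, Z = 0.833146, and:

| Arguments | −I | Arguments | −I | Arguments | −I |
|---|---:|---|---:|---|---:|
| 0,0,t | 11.6711 | 0,h,W | 10.9468 | h,t,t | 13.2807 |
| 0,0,h | 8.7530 | 0,h,Z | 11.3407 | Z,t,t | 13.8448 |
| 0,0,W | 5.3800 | 0,W,Z | 9.2552 | h,W,W | 12.2157 |
| 0,0,Z | 6.2686 | 0,t,W | 12.9956 | h,Z,Z | 12.6131 |
| 0,W,W | 8.6621 | h,h,h | 13.3047 | Z,W,W | 11.1301 |

With the same unit of squared mass, so that the u_i are in 10⁸ GeV⁴:

| Term | Functions f, in order of appearance | Value |
|---|---|---:|
| u₁ | | 5.773 |
| u₂ | | −216.402 |
| u₃ | −36.602, 6.278, −36.943, 4.122 | −5.828 |
| u₄ | 19.487, 11.627, 20.913, 21.241 | 6.326 |
| u₅ | | 783.638 |
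| u₆ | 8.269, 5.765, 22.912, −46.964, 8.696 | 16.413 |
| u₇ | −88.543, −179.314 | −33.142 |

The sum is U₂ = 556.78·10⁸ GeV⁴, so that κ²U₂ = 2.233·10⁶ GeV⁴.
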